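\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Hil}{\mathrm{H}}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\PPC}{\mathsf{PPC}}
\newcommand{\zscl}{\textnormal{Z*-cl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\lay}[1]{\genfrac{[}{]}{0pt}{}{G}{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Polynomial Covering Theorem\\
for Weight-Determined Sets of Uniform Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
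Venkitesh determined the affine Hilbert function, the finite-degree Z*-closure
and the polynomial covering degrees of every union of layers of a uniform grid,
in characteristic zero. We give a short proof of all three results that uses
only elementary linear algebra.

We write each function on the grid as a combination of fixed functions, with
coefficients that are univariate polynomials in the weight. Both the degree of
the function and its vanishing on a layer can be read off these coefficients, so
each theorem reduces to counting roots in one variable. The argument needs no
evaluation matrices and does not assume the existence of a symmetric Jordan
basis. It also works in every characteristic larger than the maximum weight.
\end{abstract}

\section{Introduction and overview}

\paragraph*{Notations.}
We write $\N=\{0,1,2,\ldots\}$. An interval $[a,b]$ is an interval of integers,
empty if $a>b$, and $[n]=[1,n]$. The zero polynomial has degree $-\infty$.

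Throughout, $G=[0,k_1-1]\times\cdots\times[0,k_n-1]$ is a \textsf{uniform grid},
with every $k_i\ge2$, and $N=\sum_i(k_i-1)$. The ground field $\F$ has
characteristic zero or characteristic greater than $N$. Hence $0,1,\ldots,N$ are
distinct in $\F$, and we regard $G$ as a subset of $\F^n$.

The \textsf{weight} of $x\in\N^n$ is $\wt(x)=\sum_ix_i$. The \textsf{layer}
$\ul w$ consists of the points of $G$ of weight $w$, and $\lay w$ is its size. A
\textsf{weight-determined} set is a union $\ul E=\bigcup_{w\in E}\ul w$ with
$E\subseteq[0,N]$. As in~\cite{Ven}, put
\[
p=\min\Big\{N-\max_i(k_i-1),\ \lfloor N/2\rfloor\Big\},
\qquad
T_{N,i}=[0,i-1]\cup[N-i+1,N].
\]
To vanish on a set always means to vanish at all of its points.

Theorems~\ref{thm:cover}, \ref{thm:closure} and~\ref{thm:hilbert} below are the
main results of Venkitesh~\cite{Ven}, where the field has characteristic zero.
Our contribution is the proof.

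\subsection{The polynomial covering problem}

Let $E\subsetneq[0,N]$. A polynomial vanishing on $\ul E$ is a
\textsf{nontrivial cover} if it does not vanish on $G$. It is a \textsf{proper
cover} if it vanishes on no layer $\ul w$ with $w\notin E$. The least degrees of
such covers are $\PC_G(E)$ and $\PPC_G(E)$.

\begin{theorem}[Covering degrees]\label{thm:cover}
For every $E\subsetneq[0,N]$,
\begin{align*}
\PC_G(E)&=\min\big\{i+|E\setminus T_{N,i}|:\ i\in[0,p],\ E\cup T_{N,i}\ne[0,N]\big\},\\
\PPC_G(E)&=|E|-\max\{i\in[0,p]:T_{N,i}\subseteq E\}.
\end{align*}
\end{theorem}

\subsection{Finite-degree Z*-closures}

The \textsf{degree-$d$ Z*-closure} $\zscl_{G,d}(E)$ is the set of $w\in[0,N]$
such that every polynomial of degree at most $d$ that vanishes on $\ul E$ also
vanishes on $\ul w$.

For $t\in[0,N]$, let $[t^\ominus,t^\oplus]$ be the longest subinterval of
$[0,N]$ containing $t$ on which the layer size is constant. For
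$E=\{t_1<\cdots<t_s\}$, let
\[
L_{N,d}(E)=
\begin{cases}
E&\text{if }s\le d,\\
[0,t_{s-d}^\oplus]\cup E\cup[t_{d+1}^\ominus,N]&\text{if }s>d,
\end{cases}
\]
and let $\ol L_{N,d}(E)$ be the union of the iterates $L_{N,d}^k(E)$, $k\ge1$.

\begin{theorem}[Z*-closures]\label{thm:closure}
Let $d\in[0,N]$ and $E\subseteq[0,N]$.
\begin{enumerate}[\upshape(a)]
\item We have $\zscl_{G,d}(E)=E\cup T_{N,i}$ for the least
$i\in[0,\min\{d,p\}]$ with $E\cup T_{N,i}\ne[0,N]$ and
$|E\setminus T_{N,i}|\le d-i$. If there is no such $i$, the closure is $[0,N]$.
\item We have $\zscl_{G,d}(E)=\ol L_{N,d}(E)$.
\end{enumerate}
\end{theorem}

\subsection{Affine Hilbert functions}

For $A\subseteq G$, let $V(A)$ be the space of functions $A\to\F$, and let
$V_d(A)$ be the subspace of restrictions of polynomials of degree at most $d$.
The \textsf{affine Hilbert function} of $\ul E$ is
$\Hil_d(E)=\dim V_d(\ul E)$.

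\begin{theorem}[Affine Hilbert functions]\label{thm:hilbert}
Let $d\in[0,N]$ and $E\subseteq[0,N]$. Write
$[0,d]\setminus E=\{t_\ell<\cdots<t_1\}$ and
$E\setminus[0,d]=\{w_1<\cdots<w_r\}$. Then
\[
\Hil_d(E)=\sum_{w\in E\cap[0,d]}\lay w
+\sum_{j=1}^{\min\{\ell,r\}}\min\left\{\lay{t_j},\lay{w_j}\right\}.
\]
\end{theorem}

\subsection{How the theorems are proved}

Let $W\in V(G)$ be the function $x\mapsto x_1+\cdots+x_n$. All three theorems
come from the following statement.

\begin{theorem}[Decomposition]\label{thm:decomp}
There are functions $h_1,\ldots,h_m\in V(G)$ and nonempty intervals
$I_c=[a_c,N-a_c]\subseteq[0,N]$, $c\in[m]$, with the following properties.
\begin{enumerate}[\upshape(a)]
\item For every $d\in\N$, the functions $h_cW^{j-a_c}$, with $c\in[m]$ and
$j\in I_c\cap[0,d]$, form a basis of $V_d(G)$.
\item For every $w\in[0,N]$, the $h_c$ with $w\notin I_c$ vanish on $\ul w$, and
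the $h_c$ with $w\in I_c$ restrict to a basis of $V(\ul w)$.
\end{enumerate}
\end{theorem}

For example, on $[0,2]\times[0,1]$ we may take $h_1=1$ with $I_1=[0,3]$, and
$h_2=X_1-2X_2$ with $I_2=[1,2]$.

The theorem says that, as far as degrees and layers are concerned, $G$ behaves
like a disjoint union of the one-dimensional grids $I_c$, with degrees on $I_c$
shifted by $a_c$. To prove it, we grade $V(G)$ by falling factorials and take a
Jordan basis for the operator that multiplies the $j$-th piece by $W-j$. A
Jordan chain running from $a$ to $b$ begins with a function of degree at most
$a$ that is supported on the layers $a,\ldots,b$. Reflecting the grid gives
$a+b\ge N$, and equality follows because the average weight is $N/2$.

\subsection{Related work}

\paragraph*{Polynomial covers and affine Hilbert functions.}
Theorem~\ref{thm:hilbert} for the Boolean cube is due to Bernasconi and
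Egidi~\cite{BE}. Theorems~\ref{thm:cover} and~\ref{thm:closure} for strictly
unimodal grids were obtained in~\cite{Ven22}. The only earlier proof we know for
all grids is that of~\cite{Ven}. It quotes the existence of a symmetric Jordan
basis to handle one layer. It then reaches unions of layers through a transfer
identity, spanning lemmas and block elimination, and derives the closures by a
case analysis of the Hilbert formula. Theorem~\ref{thm:decomp} replaces these
steps.

We take from~\cite{Ven} the falling factorials, the identity behind
Lemma~\ref{lem:grading}(b), and the idea of using Jordan chains and the
reflection of $G$. The shape of the covers in Lemma~\ref{lem:sep}(a) and the
fixed-point argument at the end of Section~\ref{sec:closure} also come from
there. We prove everything that we use.

\paragraph*{Harmonic decompositions.}
On the Boolean cube, Blekherman's theorem expands a low-degree polynomial in
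powers of the weight, with harmonic coefficients; see Lee, Prakash, de Wolf and
Yuen~\cite[Appendix~B]{LPWY} and Filmus and Mossel~\cite{FM}.
Theorem~\ref{thm:decomp} is an analogue for grids. Products of differences,
which we use in Section~\ref{sec:plateau}, are standard in that theory. They also
occur in the work of Libman and Miller~\cite{LM}, who treat single layers of grids
with equal sides by means of the Lefschetz property.

\paragraph*{Symmetric Jordan bases.}
The symmetry of the Jordan chains of a grid is a classical theorem, equivalent to
the strong Lefschetz property of monomial complete intersections. See
Stanley~\cite{Sta}, Proctor, Saks and Sturtevant~\cite{PSS} and
Proctor~\cite{Pro}, and see~\cite{RRR,Sri,PT} for other proofs. Here it is
obtained in Step~2 of Section~\ref{sec:decomp}.

\paragraph*{Organization of the paper.}
Section~\ref{sec:prelim} contains two elementary lemmas, and
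Section~\ref{sec:decomp} proves the decomposition theorem. The Hilbert formula
follows in Section~\ref{sec:hilbert}. Section~\ref{sec:plateau} identifies the
numbers $a_c$. Sections~\ref{sec:closure} and~\ref{sec:cover} deduce the closure
and covering theorems, and Section~\ref{sec:remarks} has two closing remarks.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Falling factorials}

For $\alpha\in\N^n$, let
$Y^{(\alpha)}=\prod_{i}X_i(X_i-1)\cdots(X_i-\alpha_i+1)$. For $j\in\N$, let
$B_j\subseteq V(G)$ be the span of the functions $Y^{(\alpha)}$ with
$\alpha\in\ul j$. Thus $B_j=0$ for $j>N$. We order $\N^n$ coordinatewise and
write $e_i$ for the unit vectors.

\begin{lemma}\label{lem:grading}
Let $d,j\in\N$.
\begin{enumerate}[\upshape(a)]
\item $V_d(G)=B_0\oplus\cdots\oplus B_d$, $\dim B_j=\lay j$, and $V(G)=V_N(G)$.
\item $(W-j)B_j\subseteq B_{j+1}$.
\item A nonzero $f\in V_d(G)$ is nonzero at some point of weight at least $N-d$.
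\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in G$ we have $Y^{(\alpha)}(x)=0$ unless $x\ge\alpha$. In particular,
$Y^{(\alpha)}$ vanishes on $G$ if $\alpha\notin G$. If $\alpha\in G$, then
$Y^{(\alpha)}(\alpha)=\prod_i\alpha_i!\ne0$. By triangularity, the $Y^{(\alpha)}$
with $\alpha\in G$ form a basis of $V(G)$. Also, $Y^{(\alpha)}$ equals $X^\alpha$
plus terms of lower degree, so the $Y^{(\alpha)}$ with $\wt(\alpha)\le d$ span the
polynomials of degree at most $d$. This proves (a).

For (b), if $\alpha\in\ul j$, then
\[
(W-j)Y^{(\alpha)}=\sum_i(X_i-\alpha_i)Y^{(\alpha)}=\sum_iY^{(\alpha+e_i)}\in B_{j+1}.
\]

For (c), let $\top=(k_1-1,\ldots,k_n-1)$. The function $g(x)=f(\top-x)$ is also a
nonzero element of $V_d(G)$. Expand it in the above basis, and choose a minimal
$\alpha$ whose coefficient is nonzero. All other terms vanish at $\alpha$, so
$g(\alpha)\ne0$, and $\wt(\alpha)\le d$ by (a). The required point is
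$\top-\alpha$.
\end{proof}

\subsubsection*{Jordan chains}

Let $V=B_0\oplus\cdots\oplus B_N$ be any finite-dimensional graded vector space.
Let $U:V\to V$ be linear, with $UB_j\subseteq B_{j+1}$, where $B_{N+1}=0$. A
\textsf{chain} is a sequence of nonzero vectors $v_a,\ldots,v_b$ with
$v_j\in B_j$, $Uv_j=v_{j+1}$ for $j<b$, and $Uv_b=0$. The next lemma is the usual
Jordan form in the graded setting, and we recall a standard proof.

\begin{lemma}\label{lem:jordan}
The space $V$ has a basis that is a disjoint union of chains.
\end{lemma}

\begin{proof}
Each nonzero vector of each $B_j$ begins a chain, so some finite family of chains
spans $V$. Choose such a family $(v_{c,a_c},\ldots,v_{c,b_c})_c$ of least total
length. If its vectors are dependent, there is a relation
$\sum_{c\in S}\lambda_cv_{c,j}=0$ within one $B_j$, with $S\ne\varnothing$ and all
$\lambda_c\ne0$.

Choose $c'\in S$ with $a=a_{c'}$ largest, and put
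$u=\sum_{c\in S}\lambda_cv_{c,a}$. Then $U^{j-a}u=0$. Replace the chain $c'$ by
the chain that begins at $u$, or delete it if $u=0$. This lowers the total length,
since at least $j-a+1$ vectors are replaced by at most $j-a$. The new span is
$U$-invariant and contains $v_{c',a}$, so it is still $V$. This is a
contradiction.
\end{proof}

\section{The decomposition theorem}\label{sec:decomp}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Define a linear operator $U$ on $V(G)$ by $Uf=(W-j)f$ for $f\in B_j$. By
Lemmas~\ref{lem:grading} and~\ref{lem:jordan}, $V(G)$ has a basis made of chains
$v_{c,a_c},\ldots,v_{c,b_c}$, $c\in[m]$. Put $h_c=v_{c,a_c}$ and $I_c=[a_c,b_c]$.
The basis vectors lying in $B_j$ form a basis of $B_j$, so
\begin{equation}\label{eq:count}
|\{c:j\in I_c\}|=\lay j\qquad(j\in[0,N]).
\end{equation}

\smallskip\noindent\emph{Step 1: the function $h_c$ is supported on the layers in
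$I_c$.} The definition of $U$ gives
\begin{equation}\label{eq:chain}
v_{c,j}=h_c\prod_{t=a_c}^{j-1}(W-t)\quad(j\in I_c),
\qquad
0=Uv_{c,b_c}=h_c\prod_{t\in I_c}(W-t).
\end{equation}
On a layer $\ul w$ with $w\notin I_c$, the product $\prod_{t\in I_c}(W-t)$ is a
nonzero constant. Hence $h_c$ vanishes on that layer.

\smallskip\noindent\emph{Step 2: the intervals are symmetric.} The function $h_c$
is a nonzero element of $V_{a_c}(G)$. Lemma~\ref{lem:grading}(c) and Step~1
therefore give $b_c\ge N-a_c$. On the other hand, by~\eqref{eq:count} we have the
identity of integers
\[
\sum_c|I_c|\,(a_c+b_c-N)=\sum_c\sum_{j\in I_c}(2j-N)=\sum_{x\in G}(2\wt(x)-N)=0,
\]
where the last sum is zero because $x\mapsto\top-x$ negates its terms. Every term
on the left is nonnegative, so $b_c=N-a_c$ for all $c$.

\smallskip\noindent\emph{Step 3: the two bases.} By Lemma~\ref{lem:grading}(a),
the $v_{c,j}$ with $j\le d$ form a basis of $V_d(G)$. By~\eqref{eq:chain},
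$v_{c,j}$ is $h_c$ times a monic polynomial in $W$ of degree $j-a_c$. A triangular
change of basis within each chain gives (a).

Since $W$ is constant on $\ul w$, part (a) with $d=N$ shows that the restrictions
of the $h_c$ span $V(\ul w)$. Those with $w\notin I_c$ are zero by Step~1.
By~\eqref{eq:count}, exactly $\dim V(\ul w)$ remain, so they form a basis. This
proves (b).
\end{proof}

Fix such $h_c$ and $I_c$ from now on. We use the theorem in the following form,
which is a restatement of its two parts.

\begin{corollary}\label{cor:coords}
The elements of $V_d(G)$ are exactly the functions
\[
f=\sum_ch_c\,Q_c(W),\qquad Q_c\in\F[Z],\quad\deg Q_c<|I_c\cap[0,d]|.
\]
The restriction of $f$ to $\ul w$ has coordinates $(Q_c(w))_{c:\,w\in I_c}$ in the
basis of Theorem~\ref{thm:decomp}(b). In particular, $f$ vanishes on $\ul w$ if
and only if $Q_c(w)=0$ for every $c$ with $w\in I_c$.
\end{corollary}

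\section{Affine Hilbert functions of weight-determined sets}\label{sec:hilbert}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
By Corollary~\ref{cor:coords}, the restriction map $V_d(G)\to V(\ul E)$ is a
direct sum over $c$. Its $c$-th summand evaluates univariate polynomials of degree
less than $|I_c\cap[0,d]|$ at the distinct points of $I_c\cap E$. By univariate
interpolation,
\begin{equation}\label{eq:hilbert}
\Hil_d(E)=\sum_c\min\big\{|I_c\cap[0,d]|,\ |I_c\cap E|\big\}.
\end{equation}

It remains to rewrite this sum. Suppose that $I_c$ contains $\lambda$ of the $t_j$
and $\mu$ of the $w_j$. Its term in~\eqref{eq:hilbert} is then
$|I_c\cap E\cap[0,d]|+\min\{\lambda,\mu\}$. We claim that
\[
\min\{\lambda,\mu\}=|\{j\in[\min\{\ell,r\}]:t_j,w_j\in I_c\}|.
\]
This is clear if $\lambda=0$ or $\mu=0$. Otherwise the interval $I_c$ contains
$d$. As $\cdots<t_2<t_1\le d<w_1<w_2<\cdots$, the listed weights in $I_c$ are
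exactly $t_1,\ldots,t_\lambda$ and $w_1,\ldots,w_\mu$, and the claim follows.

Summing over $c$, we obtain
\[
\Hil_d(E)=\sum_{w\in E\cap[0,d]}|\{c:w\in I_c\}|
+\sum_{j=1}^{\min\{\ell,r\}}|\{c:t_j,w_j\in I_c\}|.
\]
The sets $\{c:w\in I_c\}=\{c:a_c\le\min\{w,N-w\}\}$ are nested as $w$ varies, and
they have sizes $\lay w$ by~\eqref{eq:count}. The intersection of two of them is
thus the smaller one, which gives the stated formula.
\end{proof}

\section{Layer sizes and the maximum plateau}\label{sec:plateau}

For closures and covers, we need to know which intervals occur among the $I_c$.

\begin{proposition}\label{prop:starts}
We have $\{a_c:c\in[m]\}=[0,p]$.
\end{proposition}

\begin{proof}
Every $a_c$ lies in $[0,\lfloor N/2\rfloor]$, and $0$ occurs by~\eqref{eq:count}.
Let $1\le a\le N/2$. By~\eqref{eq:count}, the value $a$ occurs
$\lay a-\lay{a-1}$ times.

Suppose that $a>p$. Then $a>N-(k_i-1)$ for some $i$, so every $x\in\ul a$ has
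$x_i\ge1$. The map $x\mapsto x-e_i$ injects $\ul a$ into $\ul{a-1}$. Hence $a$
does not occur.

Suppose that $a\le p$. Let $u_1\le\cdots\le u_N$ be the list that contains each
$i\in[n]$ exactly $k_i-1$ times, and put
\[
g(Z_1,\ldots,Z_n)=\prod_{s=1}^a\big(Z_{u_s}-Z_{u_{s+N-a}}\big).
\]
No factor is zero, because $N-a\ge\max_i(k_i-1)$. The $2a$ positions used are
distinct, because $a\le N-a$, so $Z_i$ appears in at most $k_i-1$ factors.
Therefore $g=\sum_{\alpha\in\ul a}g_\alpha Z^\alpha$, with some $g_\alpha\ne0$.

Substitute for $Z_i$ the shift operator $P(X)\mapsto P(X+e_i)$. The shifts
commute, and a difference of two shifts lowers the degree of every nonzero
polynomial. So $g$ annihilates every $P$ of degree less than $a$. Evaluating at
the origin gives $\sum_{\alpha\in\ul a}g_\alpha P(\alpha)=0$ for all such $P$.
Thus $V_{a-1}(\ul a)\ne V(\ul a)$. By Theorem~\ref{thm:decomp}(b), some $h_c$ with
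$a\in I_c$ lies outside $V_{a-1}(G)$. Since $h_c\in V_{a_c}(G)$ and $a_c\le a$,
this forces $a_c=a$.
\end{proof}

Since $\lay w=|\{c:a_c\le\min\{w,N-w\}\}|$, the shape of the layer sequence
follows at once.

\begin{corollary}\label{cor:plateau}
The layer sizes increase strictly on $[0,p]$, are constant on $[p,N-p]$, and
decrease strictly on $[N-p,N]$. Hence $(t^\ominus,t^\oplus)=(p,N-p)$ for
$t\in[p,N-p]$, and $t^\ominus=t^\oplus=t$ for all other $t$.
\end{corollary}

\section{Finite-degree Z*-closures}\label{sec:closure}

For $E\subseteq[0,N]$ and $i\in[0,p]$, put
\[
\delta_i(E)=i+|E\setminus T_{N,i}|=i+|E\cap[i,N-i]|.
\]
Note that $\delta_i(E)=|E|-i$ if $T_{N,i}\subseteq E$. The following lemma
supplies all the upper and lower bounds on degrees that we need.

\begin{lemma}[Separation]\label{lem:sep}
Let $E\subseteq[0,N]$.
\begin{enumerate}[\upshape(a)]
\item For each $i\in[0,p]$, some polynomial of degree at most $\delta_i(E)$
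vanishes on $\ul w$ exactly when $w\in E\cup T_{N,i}$.
\item If a polynomial of degree at most $d$ vanishes on $\ul E$ but not on
$\ul w$, then there is an $i\in[0,p]$ with $w\notin E\cup T_{N,i}$ and
$\delta_i(E)\le d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Proposition~\ref{prop:starts}, there is a $c$ with $a_c=i$. The function
$h_c\in V_i(G)$ vanishes on $\ul w$ exactly when $w\in T_{N,i}$, by
Theorem~\ref{thm:decomp}(b). Take $h_c\prod_{t\in E\setminus T_{N,i}}(W-t)$.

(b) Clearly $w\notin E$. Expand the polynomial as in Corollary~\ref{cor:coords}.
For some $c$ we have $w\in I_c$ and $Q_c(w)\ne0$. This $Q_c$ vanishes on
$E\cap I_c$, so $|E\cap I_c|\le\deg Q_c\le d-a_c$. Take $i=a_c$, which is at most
$p$ by Proposition~\ref{prop:starts}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Write $\cl=\zscl_{G,d}$ and $L=L_{N,d}$. The two parts of Lemma~\ref{lem:sep} give
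\begin{equation}\label{eq:closure}
\cl(E)=\bigcap_{i\in[0,p]:\ \delta_i(E)\le d}(E\cup T_{N,i}),
\end{equation}
where an empty intersection means $[0,N]$. The sets $E\cup T_{N,i}$ increase with
$i$, those equal to $[0,N]$ may be omitted, and $\delta_i(E)\le d$ implies
$i\le d$. This proves (a).

For (b), we establish two claims about an arbitrary set
$F=\{t_1<\cdots<t_s\}\subseteq[0,N]$.

\smallskip\noindent\emph{Claim 1: $L(F)\subseteq\cl(F)$.} We may assume $s>d$. Let
$w\notin\cl(F)$. By~\eqref{eq:closure}, there is an $i\le p$ with
$w\in[i,N-i]\setminus F$ and $|F\cap[i,N-i]|\le d-i$. So at most $d$ elements of
$F$ are $\ge i$, and at most $d$ are $\le N-i$. Hence $t_{s-d}<i$ and
$t_{d+1}>N-i$. Both of these weights lie outside $[p,N-p]$, so
Corollary~\ref{cor:plateau} gives $t_{s-d}^\oplus<w<t_{d+1}^\ominus$. Thus
$w\notin L(F)$.

\smallskip\noindent\emph{Claim 2: if $L(F)=F$, then $\cl(F)=F$.} If $s\le d$, take
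$i=0$ in~\eqref{eq:closure}. Otherwise put $k=s-d\ge1$, so that $t_{s-d}\ge k-1$
and $t_{d+1}\le N-k+1$. If $k>p$, then $t_{s-d}^\oplus\ge N-p$ and
$t_{d+1}^\ominus\le p$ by Corollary~\ref{cor:plateau}, so $F=L(F)=[0,N]$. If
$k\le p$, then $T_{N,k}\subseteq L(F)=F$ and $\delta_k(F)=s-k=d$, and we take
$i=k$ in~\eqref{eq:closure}.

\smallskip
By its definition, $\cl$ is monotone and idempotent. Claim~1 therefore shows, by
induction, that every iterate $L^k(E)$ lies in $\cl(E)$. The iterates increase, so
they stabilize at $F=\ol L_{N,d}(E)$, with $E\subseteq F=L(F)$. By Claim~2,
$F\subseteq\cl(E)\subseteq\cl(F)=F$.
\end{proof}

\section{Solving the polynomial covering problems}\label{sec:cover}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
By Lemma~\ref{lem:sep}(a), each $i\in[0,p]$ with $E\cup T_{N,i}\ne[0,N]$ yields a
nontrivial cover of degree at most $\delta_i(E)$. By Lemma~\ref{lem:sep}(b), every
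nontrivial cover has degree at least $\delta_i(E)$ for some such $i$. This is the
formula for $\PC_G(E)$.

Let $\tau$ be the largest $i\in[0,p]$ with $T_{N,i}\subseteq E$.
Lemma~\ref{lem:sep}(a) yields a proper cover of degree at most
$\delta_\tau(E)=|E|-\tau$. For the lower bound, choose $w\in[0,N]\setminus E$,
taking $w\in T_{N,\tau+1}$ if $\tau<p$. A proper cover of degree $d$ does not
vanish on $\ul w$. So Lemma~\ref{lem:sep}(b) gives an $i\le p$ with
$w\notin T_{N,i}$ and $\delta_i(E)\le d$. The choice of $w$ forces $i\le\tau$, and
hence $d\ge\delta_i(E)=|E|-i\ge|E|-\tau$.
\end{proof}

The \textsf{certifying degree} of $\ul E$ is the least degree of a polynomial that
is constant on $\ul E$ but not on $G$. The statements of~\cite{Ven} on this
parameter and on running time are now immediate.

\begin{corollary}
Let $E\subsetneq[0,N]$. The certifying degree of $\ul E$ is $\PC_G(E)$ if
$E\ne\varnothing$, and $1$ if $E=\varnothing$. Given $k_1,\ldots,k_n$, $d$ and the
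indicator vector $\mathbf 1_E$, one can compute it, together with $\PC_G(E)$,
$\PPC_G(E)$ and $\zscl_{G,d}(E)$, in $O(n+N)$ integer operations.
\end{corollary}

\begin{proof}
If $E\ne\varnothing$, the polynomials that are constant on $\ul E$ but not on $G$
are exactly the nontrivial covers plus constants. If $E=\varnothing$, the
polynomial $X_1$ qualifies and no constant does.

For the running time, note that $\delta_0(E)=|E|$ and
$\delta_{i+1}(E)=\delta_i(E)+1-\mathbf 1_E(i)-\mathbf 1_E(N-i)$ for $i<p$. Moreover,
$E\cup T_{N,i}\ne[0,N]$ if and only if $\delta_i(E)\le N-i$, and
$T_{N,i}\subseteq E$ if and only if $\delta_i(E)=|E|-i$. One pass over $i\in[0,p]$
thus evaluates the formulas of Theorems~\ref{thm:cover} and~\ref{thm:closure}(a).
\end{proof}

\section{Further remarks}\label{sec:remarks}

\paragraph*{The up operator.}
In the basis $\{Y^{(\alpha)}:\alpha\in G\}$, the operator $U$ sends $\alpha$ to
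the sum of the points that cover it. So $U$ is the up operator of the poset $G$,
and our chains form a symmetric Jordan basis. Realizing this operator on
polynomial functions is what allows the reflection argument to prove their
symmetry.

\paragraph*{Positive characteristic.}
The only property of $\F$ used above is that $0,1,\ldots,N$ are distinct in it.
Some restriction on the characteristic is necessary. As observed in~\cite{Ven},
for $G=\{0,1\}^3$ and $E=\{0,2\}$ one has $\Hil_1(E)=3$ over $\F_2$, whereas the
formula of Theorem~\ref{thm:hilbert} gives $4$. We make no claim about positive
characteristics at most $N$.

\end{document}
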